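\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\half}{\tfrac12}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{A short proof of the freezing transition for the\\ Riemann zeta function on short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

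\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arguin, Ouimet and Radziwi\l\l{} that, for fixed $\theta>-1$ and $\beta>0$, and for a proportion $1-\oo(1)$ of the heights $t\in[T,2T]$,
\[
\int_{-\log^\theta T}^{\log^\theta T}|\zeta(\half+\ii t+\ii h)|^\beta\rd h=(\log T)^{f_\theta(\beta)+\oo(1)},
\]
where $f_\theta$ is quadratic up to a critical point and linear beyond it. Their theorem on the local maximum is also recovered. As in their work, the Riemann hypothesis is needed only for the upper bounds with $\theta>3$. The proof dispenses with the asymptotic formula for the twisted second moment, the mollification step, Gabriel's convexity theorem and the sharp large deviation estimates. All the lower bounds, and the upper bounds for $\theta\le0$, are derived from the approximate functional equation, the mean value theorem for Dirichlet polynomials and the prime number theorem.
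\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Maxima and moments over large intervals}

The large values of $|\zeta(\half+\ii t)|$ for $T\le t\le 2T$ are poorly understood. Even the order of the logarithm of the largest one is a matter of conjecture, see \citet{FGH}. More is known about the moments, for which \citet{KS} predicted
\begin{equation}\label{eq:KS}
\frac1T\int_T^{2T}|\zeta(\half+\ii t)|^\beta\rd t\sim C_\beta(\log T)^{\beta^2/4},\qquad\beta>0.
\end{equation}
\citet{HRS} proved an upper bound of this order for $\beta\le4$. On the Riemann hypothesis, \citet{Sound} obtained one for every $\beta$ with an arbitrarily small loss in the exponent, and \citet{Harper13} removed the loss.

\subsection{Maxima and moments over short intervals}

Let $\tau$ be uniformly distributed on $[T,2T]$. \citet{FHK} and \citet{FK} proposed to study the same quantities on a short interval around $\tau$, where $\log|\zeta|$ resembles a log-correlated Gaussian field. On an interval of bounded length, they predicted that the exponent $\beta^2/4$ in \eqref{eq:KS} survives up to $\beta=2$ and then \emph{freezes} into $\beta-1$. They also made a precise conjecture for the maximum. Its leading order was confirmed by \citet{Naj}, whose lower bound assumes the Riemann hypothesis, and unconditionally by \citet{ABBRS}.

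The freezing conjecture was proved by \citet{AOR}, for all intervals of length $\log^\theta T$ with $\theta>-1$. To state their results without separating the two signs of $\theta$, put
\begin{equation}\label{eq:param}
\ell=1+\min(\theta,0),\qquad\gamma_c=\sqrt{1+\max(\theta,0)},\qquad\beta_c=2\gamma_c,\qquad m(\theta)=\ell\gamma_c .
\end{equation}
Thus $m(\theta)=1+\theta$ for $\theta\le0$ and $m(\theta)=\sqrt{1+\theta}$ for $\theta>0$. In both cases $\ell\gamma_c^2=1+\theta$. Define
\begin{equation}\label{eq:f}
f_\theta(\beta)=\theta+\ell\sup_{0<\gamma<\gamma_c}(\beta\gamma-\gamma^2)=
\begin{cases}
\theta+\ell\beta^2/4,&\text{if }\beta\le\beta_c,\\
\beta m(\theta)-1,&\text{if }\beta\ge\beta_c.
\end{cases}
\end{equation}

\begin{theorem}[Moments]\label{thm:moments}
Fix $\theta>-1$, $\beta>0$ and $\e>0$. With probability tending to $1$ as $T\to\infty$,
\[
\int_{-\log^\theta T}^{\log^\theta T}|\zeta(\half+\ii\tau+\ii h)|^\beta\rd h\ge(\log T)^{f_\theta(\beta)-\e}.
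\]
If $\theta\le3$, or if the Riemann hypothesis is true, the same integral is at most $(\log T)^{f_\theta(\beta)+\e}$ with probability tending to $1$.
\end{theorem}

\begin{theorem}[Local maximum]\label{thm:max}
Fix $\theta>-1$ and $\e>0$. With probability tending to $1$ as $T\to\infty$,
\[
\max_{|h|\le\log^\theta T}|\zeta(\half+\ii\tau+\ii h)|\ge(\log T)^{m(\theta)-\e}.
\]
If $\theta\le3$, or if the Riemann hypothesis is true, the same maximum is at most $(\log T)^{m(\theta)+\e}$ with probability tending to $1$.
\end{theorem}

\begin{proof}
Section~\ref{sec:upperproofs} gives the two upper bounds and Section~\ref{sec:lowerproofs} the two lower bounds.
\end{proof}

These are Theorems 1.1 and 1.2 of \citet{AOR}, and our purpose is to prove them more simply. We quote four textbook estimates, listed in Appendix~\ref{app}. For the upper bounds with $\theta>0$, and only there, we also quote the bounds towards \eqref{eq:KS}, exactly as the original proof does. Everything else is proved below.

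\subsection{Relations to other work}

Several parts of the two theorems have been sharpened, by more elaborate methods. For $\theta=0$, \citet{Harper19} refined the upper bound at $\beta=2$, and \citet{ABR1,ABR2} proved tightness of the recentered maximum. Finer upper bounds are due to \citet{AH} for $\theta<0$, and to \citet{AB} and \citet{ABRo} for $\theta>0$, the latter on the Riemann hypothesis. These papers do not treat the lower bound for $\beta<\beta_c$. The only proof of the whole of Theorem~\ref{thm:moments} known to us is the original one, and we compare with it in Section~\ref{sec:outline}.

Much of our plan is inherited. The passage to sums over primes just off the critical line comes from \citet{ABBRS}, who use the Poisson kernel for the maximum. \citet{AOR} remark, without pursuing it, that subharmonicity would serve for the moments. From them we also take the separation of the small primes when $\theta<0$, and the reduction to a twisted second moment by an interpolation inequality of the kind used by \citet{RS15} and \citet{HRS}. The division into finitely many scales, with the first one left out, is the method of \citet{Kistler}. Truncated exponentials of prime sums appear in \citet{Rad}, \citet{Harper13} and \citet{RS15}. The computation of characteristic functions of prime sums from their moments goes back to Selberg and to \citet{Tsang}.

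What we add is contained in Lemmas~\ref{lem:twist}, \ref{lem:euler} and~\ref{lem:gauss}, and in the way they are used. They have the following relatives. Asymptotic formulas for the mean value in Lemma~\ref{lem:twist} are due to \citet{BCHB} and \citet{BCR}. Lemma~\ref{lem:euler} is in the spirit of Bohr's mean square comparison of $\zeta$ with a finite Euler product on a fixed line. Mollifiers are avoided in other ways by \citet{ABR2}, through an integral identity on the critical line, and by \citet{Ouimet}, through a contour shift in a region free of zeros. The last paper also uses Gaussian smoothing to compare prime sums with a random model.

\begin{notation}
The parameter $\theta>-1$ is fixed and $T$ is large. We set
\[
L=\log T,\quad\lambda=\log L,\quad H=L^\theta,\quad k=\lfloor\lambda^4\rfloor,\quad X=T^{1/(100k)},\quad Y=\exp(L^{1-\ell}),
\]
so that $Y<X$. With $p$ running over primes, we write
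\[
D(s)=\sum_{n\le T}n^{-s},\quad P_0(s)=\sum_{p\le Y}p^{-s},\quad P_1(s)=\sum_{Y<p\le X}p^{-s},\quad P=P_0+P_1,\quad e_k(z)=\sum_{j=0}^k\frac{z^j}{j!}.
\]
An event holds \emph{with high probability} if its probability tends to $1$. A quantity is \emph{negligible} if it is $\OO(L^{-A})$ for every fixed $A$. Implied constants may depend on all parameters declared fixed. The number of prime factors of $n$, with multiplicity, is $\Omega(n)$.

Finally, the $U(p)$ are independent random variables, uniform on the unit circle. We extend $U$ completely multiplicatively to the positive rationals. By unique factorization, the variables $U(r)$ are orthonormal.
\end{notation}

\subsection{Outline of the proof}\label{sec:outline}

For the upper bounds it suffices to treat $\beta<\beta_c$. Indeed, the maximum of $|\zeta|^b$ is at most about $L$ times its integral, and letting $b$ increase to $\beta_c$ gives both the maximum and the frozen moments. No grid and no decomposition into level sets is needed. For $\theta>0$, the case $\beta<\beta_c$ is Markov's inequality. For $\theta\le0$, it requires the mean square of $\zeta$ times a short Dirichlet polynomial. \citet{AOR} extract this from the asymptotic formula of \citet{BCR}. We apply the approximate functional equation with a different cutoff for each term of the polynomial. The two sums that result are partial sums of the Fourier expansion of a random Euler product times the polynomial, and Bessel's inequality bounds them both.

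For the lower bounds, we first move to a line $\Re s=\sigma_0$ slightly to the right of $\half$. The original proof does this with Gabriel's theorem and a specially constructed entire function. We use the Poisson kernel, whose slow decay does no harm if it is applied to a small enough power of $|D|$.

The rest of the argument uses one observation twice. The values and the probabilities that matter are all powers of $L$, so a negligible \emph{additive} error is as good as a small relative one.

First, on the line $\sigma_0$, the original proof builds a mollifier $M$, shows that $\zeta M$ is close to $1$, and shows that $M$ is close to an Euler product, following \citet{RS17} and \citet{ABBRS}. We subtract from $D$ the truncated exponential of a sum over prime powers. The coefficients that matter cancel exactly, and the mean value theorem bounds the difference.

Second, the original proof counts the high points of $\Re P$ with indicator functions, and imports one-point and two-point large deviation asymptotics from \citet{ABBRS}. We count them with a weight of the form $\exp(-\frac12\sum_j(S_j-x)^2)$, where the $S_j$ are blocks of the prime sum. Its first two moments are averages of characteristic functions at real arguments. They equal explicit Gaussian integrals up to a negligible error, and Chebyshev's inequality finishes the count.

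\section{Upper bounds}

\subsection{Moment estimates}

The following result is used only when $\theta>0$.

\begin{proposition}\label{prop:global}
Fix $\beta>0$ and $\e>0$. If $\beta\le4$, or if the Riemann hypothesis is true, then $\E|\zeta(\half+\ii\tau)|^\beta\ll L^{\beta^2/4+\e}$.
\end{proposition}

\begin{proof}
The two cases are \citet[Theorem~1]{HRS} and \citet[Corollary~A]{Sound}.
\end{proof}

For $\theta\le0$ we compare $\zeta$ with the random Euler product
\[
\mathcal Z=\prod_{p\le T}\big(1-U(p)p^{-1/2}\big)^{-1}.
\]

\begin{lemma}\label{lem:twist}
Let $M=T^{1/100}$ and let $|a_m|\le1$ for $m\le M$. Put $A(t)=\sum_{m\le M}a_mm^{-\ii t}$ and $\mathcal A=\sum_{m\le M}a_mU(m)$. Then
\[
\E|\zeta(\half+\ii\tau)A(\tau)|^2\ll1+\E|\mathcal Z\mathcal A|^2.
\]
\end{lemma}

\begin{proof}
Let $N=T^{9/10}$ and $t\in[T,2T]$. For each $m\le M$, apply the approximate functional equation \eqref{eq:AFE} with
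\[
x=\frac Nm,\qquad y=\frac{mt}{2\pi N}.
\]
The error term is $\OO(T^{-1/20})$. Multiplying by $a_mm^{-\ii t}$ and summing over $m$ gives
\begin{equation}\label{eq:twosums}
\zeta(\half+\ii t)A(t)=\sum_{r\le N}b_rr^{-\ii t}+\chi(\half+\ii t)\sum_{r\le t/(2\pi N)}b_r'\,r^{\ii t}+\OO(1),
\end{equation}
where $r$ runs over positive integers in the first sum and over positive rationals in the second, and
\[
b_r=\sum_{mn=r}\frac{a_m}{\sqrt n},\qquad b_r'=\sum_{n/m=r}\frac{a_m}{\sqrt n}.
\]
Every $n$ that occurs here is at most $T$. Hence $b_r$ is the coefficient of $U(r)$ in $\mathcal Z\mathcal A$, and $b_r'$ is the coefficient of $U(1/r)$ in $\overline{\mathcal Z}\mathcal A$. These two products have the same modulus. By Bessel's inequality, $\sum|b_r|^2$ and $\sum|b_r'|^2$, taken over the $r$ that occur, are both at most $\E|\mathcal Z\mathcal A|^2$.

The first sum in \eqref{eq:twosums} has mean square $\ll\sum|b_r|^2$ by \eqref{eq:MV}. In the second, the relevant $r$ are at most $T^{1/10}$ and have denominators at most $M$. With $R=T^{1/10}M^2$, there are at most $R$ of them, and their logarithms are at least $1/R$ apart. When the square is expanded, each pair $r,r'$ is present for $t$ in a subinterval of $[T,2T]$. If $r\ne r'$, the integral of $(r/r')^{\ii t}$ over this interval is $\OO(R)$. The mean square of the second sum is therefore
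\[
\ll\sum|b_r'|^2+\frac RT\Big(\sum|b_r'|\Big)^2\le\Big(1+\frac{R^2}T\Big)\sum|b_r'|^2\ll\sum|b_r'|^2.
\]
Since $|\chi(\half+\ii t)|=1$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:restricted}
Let $-1<\theta\le0$, fix $0<\beta<2$, and write $s=\half+\ii\tau$. Then
\[
\E\big[|\zeta(s)|^\beta\,\mathbf 1\{|P_0(s)|\le\lambda^{2/3}\}\big]\le L^{\ell\beta^2/4+\oo(1)}.
\]
\end{proposition}

\begin{proof}
We omit the argument $s$. The event $|P_1|>\lambda^2$ has negligible probability by Lemma~\ref{lem:tail}. Since $\beta<2$ and $\E|\zeta|^2\ll L$, H\"older's inequality shows that its contribution is negligible.

Suppose now that $|P_1|\le\lambda^2$ and $|P_0|\le\lambda^{2/3}$. For $\rho\in\{0,1\}$, put $Q_\rho=\frac\beta2P_1-\rho P$. Take $u=|\zeta e^{-P}|$ in the inequality $u^\beta\le1+u^2$ and multiply by $|e^{P_1}|^\beta$. This gives
\[
|\zeta e^{-P_0}|^\beta\le|e^{Q_0}|^2+|\zeta e^{Q_1}|^2\le4|e_k(Q_0)|^2+4|\zeta e_k(Q_1)|^2,
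\]
where the last step is \eqref{eq:taylor}. As $|e^{P_0}|=L^{\oo(1)}$, it is enough to bound the mean of the right side over all of $[T,2T]$.

Write $Q_\rho=\sum_{p\le T}c_pp^{-s}$ and $\mathcal Q_\rho=\sum_{p\le T}c_pU(p)p^{-1/2}$. We have $|c_p|\le1$, and $c_p=0$ for $p>X$. So $e_k(Q_\rho)$ is a Dirichlet polynomial of length at most $X^k=T^{1/100}$, with coefficients bounded by $1$. By \eqref{eq:MV} for $\rho=0$, and by Lemma~\ref{lem:twist} for $\rho=1$,
\begin{equation}\label{eq:tomodel}
\E|\zeta^\rho e_k(Q_\rho)|^2\ll1+\E|\mathcal Z^\rho e_k(\mathcal Q_\rho)|^2.
\end{equation}
For $|w|\le2$, the power series $(1-z)^{-\rho}e^{wc_pz}=1+(\rho+wc_p)z+\cdots$ has bounded coefficients. Independence and orthogonality then give
\begin{equation}\label{eq:model}
\E|\mathcal Z^\rho e^{w\mathcal Q_\rho}|^2=\prod_{p\le T}\Big(1+\frac{|\rho+wc_p|^2}p+\OO(p^{-2})\Big)\ll\exp\Big(\sum_{p\le T}\frac{|\rho+wc_p|^2}p\Big).
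\end{equation}
In particular this is $\OO(L^9)$. By Minkowski's inequality and the identity
\[
e^z-e_k(z)=\frac1{2\pi\ii}\oint_{|w|=2}\frac{e^{wz}\rd w}{w^{k+1}(w-1)},
\]
the mean square of $\mathcal Z^\rho(e^{\mathcal Q_\rho}-e_k(\mathcal Q_\rho))$ is $\OO(4^{-k}L^9)$, which is negligible. It remains to evaluate \eqref{eq:model} at $w=1$. The number $\rho+c_p$ equals $0$ for $p\le Y$, equals $\beta/2$ for $Y<p\le X$, and equals $\rho$ for $X<p\le T$. By \eqref{eq:PNT}, the sum in the exponent is at most $\frac14\beta^2\ell\lambda+\OO(\log k)$. Hence \eqref{eq:tomodel} is at most $L^{\ell\beta^2/4+\oo(1)}$.
\end{proof}

\subsection{From moments to the maximum}

The next lemma is a local form of Nikolskii's inequality for functions with bounded spectrum.

\begin{lemma}\label{lem:max}
Fix $b\ge1$. With high probability,
\[
\max_{|h|\le H}|\zeta(\half+\ii\tau+\ii h)|^b\ll1+L\int_{-2H}^{2H}|\zeta(\half+\ii\tau+\ii u)|^b\rd u.
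\]
\end{lemma}

\begin{proof}
By \eqref{eq:D}, we may replace $\zeta$ by $D$. Write $F(u)=D(\half+\ii\tau+\ii u)$. Fix a Schwartz function $\varphi$ with $\int_\R\varphi(u)e^{-\ii\xi u}\rd u=1$ for $0\le\xi\le1$. Since $0\le\log n\le L$ for every $n\le T$,
\[
F(h)=\int_\R F(u)\,L\varphi(L(u-h))\rd u.
\]
By H\"older's inequality, the range $|u|\le2H$ contributes $\ll(L\int_{-2H}^{2H}|F|^b)^{1/b}$. For fixed $A>1$, and uniformly in $|h|\le H$, the remaining range contributes
\[
\ll L\int_{|u|>2H}|F(u)|\,(L|u|)^{-A}\rd u.
\]
This bound does not involve $h$, and by \eqref{eq:second} its mean is $\ll L^{1/2}(LH)^{1-A}$. As $LH=L^{1+\theta}$, the mean tends to $0$ if $A$ is large enough. The bound is then at most $1$ with high probability.
\end{proof}

\subsection{Proofs of the upper bounds}\label{sec:upperproofs}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:moments} and~\ref{thm:max}]
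Assume that $\theta\le3$ or that the Riemann hypothesis is true. We claim that for fixed $0<b<\beta_c$ and $\e>0$, with high probability,
\begin{equation}\label{eq:subcritical}
\int_{-2H}^{2H}|\zeta(\half+\ii\tau+\ii h)|^b\rd h\le L^{\theta+\ell b^2/4+\e}=L^{f_\theta(b)+\e}.
\end{equation}
For $\theta>0$, this follows from Lemma~\ref{lem:average} and Proposition~\ref{prop:global}, because $\beta_c\le4$ when $\theta\le3$. For $\theta\le0$, apply Lemma~\ref{lem:average} to the function in Proposition~\ref{prop:restricted}. By Lemma~\ref{lem:small}, the indicator in that function equals $1$ on the whole interval with high probability. This proves \eqref{eq:subcritical}, and with it the upper bound for the moments below $\beta_c$.

Next let $1\le b<\beta_c$. By Lemma~\ref{lem:max} and \eqref{eq:subcritical}, the maximum of $|\zeta|$ over $|h|\le H$ is $\ll L^{(1+f_\theta(b)+\e)/b}$ with high probability. As $b\uparrow\beta_c$ and $\e\downarrow0$, the exponent tends to $(1+f_\theta(\beta_c))/\beta_c=m(\theta)$. This proves the upper bound in Theorem~\ref{thm:max}.

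Finally let $\beta\ge\beta_c$. Write $|\zeta|^\beta=|\zeta|^{\beta-b}|\zeta|^b$ and bound the first factor by its maximum. With high probability,
\[
\int_{-H}^H|\zeta(\half+\ii\tau+\ii h)|^\beta\rd h\le L^{(\beta-b)(m(\theta)+\e)+f_\theta(b)+\e}.
\]
In the same limit, the exponent tends to $\beta m(\theta)-1=f_\theta(\beta)$.
\end{proof}

\section{Lower bounds}

No hypothesis is assumed in this section. We work on the interval $I=[-H/2,H/2]$ and on the line
\[
\sigma_0=\half+\eta,\qquad\eta=\frac k{\log X}=L^{-1+\oo(1)}.
\]
The lower bounds will be deduced from the following count of high points.

\begin{proposition}\label{prop:high}
Fix $0<\gamma<\gamma_c$ and $\e>0$. With high probability,
\[
\Leb\big\{h\in I:\Re P(\sigma_0+\ii\tau+\ii h)\ge(\ell\gamma-\e)\lambda\big\}\ge HL^{-\ell\gamma^2}.
\]
\end{proposition}

Sections~\ref{sec:offaxis} and~\ref{sec:euler} link $\zeta$ to $P$. Section~\ref{sec:gauss} supplies the estimate behind the proposition, which is proved in Section~\ref{sec:lowerproofs}.

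\subsection{Reduction off-axis}\label{sec:offaxis}

\begin{lemma}\label{lem:offaxis}
Fix $\beta>0$. With high probability,
\[
\int_I|D(\sigma_0+\ii\tau+\ii h)|^\beta\rd h\ll H+\int_{-H}^H|\zeta(\half+\ii\tau+\ii u)|^\beta\rd u.
\]
\end{lemma}

\begin{proof}
Let $r=\min(\beta,\ell)\le1$ and $F(u)=D(\half+\ii\tau+\ii u)$. The function $|D|^r$ is continuous and subharmonic, and it is bounded in $\Re s\ge\half$. It is therefore dominated there by its Poisson integral:
\[
|D(\sigma_0+\ii\tau+\ii h)|^r\le\int_\R|F(u)|^r\kappa(u-h)\rd u,\qquad\kappa(u)=\frac\eta{\pi(\eta^2+u^2)}.
\]
Uniformly in $h\in I$, the range $|u|>H$ contributes $\ll\eta\int_{|u|>H}|F(u)|^ru^{-2}\rd u$. By \eqref{eq:second}, and since $r\le1+\theta$, the mean of this bound is
\[
\ll\eta H^{-1}L^{r/2}\le L^{-(1+\theta)/2+\oo(1)}=\oo(1).
\]
So, with high probability, this range contributes at most $1$ for every $h\in I$. Raise the inequality to the power $\beta/r\ge1$. As $\int\kappa=1$, Jensen's inequality gives
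\[
|D(\sigma_0+\ii\tau+\ii h)|^\beta\ll1+\int_{-H}^H|F(u)|^\beta\kappa(u-h)\rd u,\qquad h\in I.
\]
Now integrate over $h$ and use \eqref{eq:D}.
\end{proof}

\subsection{Approximation by the exponential of a prime sum}\label{sec:euler}

\begin{lemma}\label{lem:euler}
For all $t\in[T,2T]$ outside a set of negligible probability,
\begin{equation}\label{eq:euler}
1+|D(\sigma_0+\ii t)|\gg\exp\big(\Re P(\sigma_0+\ii t)-\lambda^{2/3}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde P(s)=\sum_{p^j\le X}p^{-js}/j$, the sum being over prime powers. Since $X^k\le T$, we can write $e_k(\widetilde P(s))=\sum_{n\le T}d_nn^{-s}$. Compare this with the identity of formal Dirichlet series
\[
\exp\Big(\sum_p\sum_{j\ge1}\frac{p^{-js}}j\Big)=\sum_{n\ge1}n^{-s}.
\]
Truncating the inner sum and the exponential only deletes terms with positive coefficients, so $0\le d_n\le1$. If $n\le X$ and $\Omega(n)\le k$, then any factorization of $n$ into prime powers has at most $k$ factors, each at most $X$. Nothing is deleted for such $n$, so $d_n=1$.

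Now take $s=\sigma_0+\ii\tau$. By \eqref{eq:MV},
\[
\E\big|D(s)-e_k(\widetilde P(s))\big|^2\ll\sum_{X<n\le T}\frac1{n^{1+2\eta}}+\sum_{n\le T}\frac{(3/2)^{\Omega(n)-k}}n\ll e^{-2k}L+(\tfrac23)^k\prod_{p\le T}\Big(1-\frac3{2p}\Big)^{-1}.
\]
The product is $\OO(L^{3/2})$, so the mean square is negligible. By Markov's inequality and Lemma~\ref{lem:tail}, outside an event of negligible probability we have
\[
|D(s)-e_k(\widetilde P(s))|\le1,\qquad|P(s)|\le\lambda^2,\qquad\Big|\sum_{p^2\le X}\half p^{-2s}\Big|\le\lambda^{2/3}.
\]
The terms of $\widetilde P$ with $j\ge3$ sum to $\OO(1)$. Hence $|\widetilde P(s)-P(s)|\le\lambda^{2/3}+\OO(1)$ and $|\widetilde P(s)|\le2\lambda^2$. By \eqref{eq:taylor} we get $1+|D(s)|\ge\half\exp(\Re\widetilde P(s))$, and \eqref{eq:euler} follows.
\end{proof}

\subsection{Gaussian weights}\label{sec:gauss}

\begin{lemma}\label{lem:gauss}
Fix $\delta>0$ and an integer $d\ge1$. For each prime $\exp(L^\delta)<p\le X$, let $a_p\in\C^d$ have all coordinates at most $p^{-1/2}$ in modulus. Let $V=\Re\sum_pa_pp^{-\ii\tau}$, and let $G$ be the centered Gaussian vector with
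\[
\E(\xi\cdot G)^2=\half\sum_p|\xi\cdot a_p|^2,\qquad\xi\in\R^d.
\]
Then $\E e^{-|V-x|^2/2}-\E e^{-|G-x|^2/2}$ is negligible, uniformly in $x\in\R^d$ and in the $a_p$.
\end{lemma}

\begin{proof}
We have $e^{-|y|^2/2}=(2\pi)^{-d/2}\int_{\R^d}e^{\ii\xi\cdot y}e^{-|\xi|^2/2}\rd\xi$, and the range $|\xi|>\lambda$ is negligible uniformly in $y$. So it suffices to show that $\E e^{\ii\xi\cdot V}-\E e^{\ii\xi\cdot G}$ is negligible, uniformly for $|\xi|\le\lambda$. Put
\[
b_p=\xi\cdot a_p,\qquad v=\sum_p|b_p|^2,\qquad S=\xi\cdot V=\Re\sum_pb_pp^{-\ii\tau},\qquad\mathcal S=\Re\sum_pb_pU(p).
\]
Then $|b_p|\ll\lambda p^{-1/2}=\oo(1)$ and $v\ll\lambda^3$.

For $j\le2k$, the power $S^j$ is a linear combination of terms $(m/n)^{-\ii\tau}$ with $m,n\le X^{2k}$. The moduli of the coefficients sum to at most $X^{2k}$. The power $\mathcal S^j$ is the same combination of the $U(m/n)$, and $\E(m/n)^{-\ii\tau}=\E U(m/n)+\OO(X^{2k}/T)$. Therefore
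\[
\E S^j=\E\mathcal S^j+\OO(T^{-1/2}),\qquad0\le j\le2k.
\]
For real $y$ we have $|e^{\ii y}-\sum_{j<2k}(\ii y)^j/j!|\le y^{2k}/(2k)!$. Since $\E S^{2k}\ll k!\,v^k$ by Lemma~\ref{lem:tail}, it follows that
\[
|\E e^{\ii S}-\E e^{\ii\mathcal S}|\ll T^{-1/2}+\frac{k!\,v^k}{(2k)!}\le T^{-1/2}+(v/k)^k.
\]
This is negligible, because $v/k\ll1/\lambda$. Lastly, by independence,
\[
\E e^{\ii\mathcal S}=\prod_p\Big(1-\frac{|b_p|^2}4+\OO(|b_p|^4)\Big)=\exp\Big(-\frac v4+\OO\big(\lambda^4\exp(-L^\delta)\big)\Big),
\]
while $\E e^{\ii\xi\cdot G}=e^{-v/4}$.
\end{proof}

\subsection{Proofs of the lower bounds}\label{sec:lowerproofs}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Fix an integer $K\ge1$ so large that $\delta=\ell/(K+2)$ satisfies
\begin{equation}\label{eq:K}
2\delta\gamma<\frac\e2,\qquad\frac{\e^2}{24\delta}>\ell\gamma^2.
\end{equation}
Let $y_j=L^{1-\ell+j\delta}$. Then $y_0=\log Y$, $y_1\ge L^\delta$, and $y_{K+1}=L^{1-\delta}<\log X$. For $1\le j\le K$, put
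\[
S_j(h)=\Re\sum_{y_j<\log p\le y_{j+1}}p^{-\sigma_0-\ii\tau-\ii h}.
\]
We look for points where every $S_j$ is close to $x=\gamma\delta\lambda$. To this end, define
\[
W(h)=\exp\Big(-\frac12\sum_{j=1}^K(S_j(h)-x)^2\Big),\qquad\mathcal N=\frac1H\int_IW(h)\rd h.
\]

\emph{Step 1: the moments of $W$.}
Let $h,h'\in I$, and apply Lemma~\ref{lem:gauss} to the vectors $(S_j(h))_{j\le K}$ and $(S_j(h),S_j(h'))_{j\le K}$. The blocks of primes are disjoint, so the Gaussian coordinates belonging to different $j$ are independent. The $j$th pair has variances $v_j=C_j(0)$ and covariance $C_j(h-h')$, where
\begin{equation}\label{eq:cov}
C_j(u)=\frac12\sum_{y_j<\log p\le y_{j+1}}\frac{\cos(u\log p)}{p^{2\sigma_0}}=\frac12\int_{y_j}^{y_{j+1}}\frac{\cos(uy)}y\rd y+\oo(1)
\end{equation}
uniformly for $|u|\le H$. Indeed, replacing $p^{-2\sigma_0}$ by $1/p$ costs $\OO(\eta y_{K+1})=\oo(1)$, and partial summation from \eqref{eq:PNT} costs $\OO((1+HL)e^{-c\sqrt{y_1}})=\oo(1)$.

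If $G$ is a centered Gaussian variable of variance $v$, then $\E e^{-(G-x)^2/2}=(1+v)^{-1/2}e^{-x^2/(2+2v)}$. For a pair $G,G'$ with equal variances, this formula can be applied to the independent variables $(G\pm G')/\sqrt2$. We find that, up to negligible errors,
\begin{equation}\label{eq:Wmoments}
\E W(h)=\mu:=\prod_{j=1}^K\mu_j,\qquad\E[W(h)W(h')]=\prod_{j=1}^K\nu_j(h-h'),
\end{equation}
where
\[
\mu_j=\frac{\exp\big(-x^2/(2+2v_j)\big)}{\sqrt{1+v_j}},\qquad
\nu_j(u)=\frac{\exp\big(-x^2/(1+v_j+C_j(u))\big)}{\sqrt{(1+v_j)^2-C_j(u)^2}}.
\]
By \eqref{eq:cov} we have $v_j=\half\delta\lambda+\oo(1)$, so
\begin{equation}\label{eq:mu}
\mu_j=L^{-\delta\gamma^2+\oo(1)},\qquad\mu=L^{-(\ell-2\delta)\gamma^2+\oo(1)}.
\end{equation}
In particular the errors in \eqref{eq:Wmoments} are $\oo(\mu^2)$.

We need two facts about $\nu_j$. First, $\nu_j(u)\le\mu_j$ for all $u$, because each of the two weights in the Gaussian expectation is at most $1$. Second, uniformly for $\lambda/y_j<|u|\le H$,
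\begin{equation}\label{eq:decouple}
\nu_j(u)=(1+\oo(1))\mu_j^2.
\end{equation}
To see this, integrate by parts in \eqref{eq:cov} to get $C_j(u)=\OO(1/(|u|y_j))+\oo(1)=\oo(1)$. Then \eqref{eq:decouple} follows from the formulas for $\mu_j$ and $\nu_j$, since $x/(1+v_j)$ is bounded.

\emph{Step 2: concentration of $\mathcal N$.}
Given $h,h'\in I$, let $q\in\{1,\dots,K\}$ be the largest index with $|h-h'|\le\lambda/y_q$, and let $q=0$ if there is none. Use $\nu_j\le\mu_j$ for $j\le q$ and \eqref{eq:decouple} for $j>q$. This gives
\[
\E[W(h)W(h')]\le(1+\oo(1))\,\mu^2\prod_{j\le q}\mu_j^{-1}.
\]
The proportion of pairs in $I^2$ with a given $q\ge1$ is at most $2\lambda/(Hy_q)$. Moreover, \eqref{eq:param} gives $\theta+1-\ell=\gamma_c^2-1\ge0$. Since $q\delta\le1$, we obtain
\[
Hy_q=L^{\gamma_c^2-1+q\delta}\ge L^{q\delta\gamma_c^2}.
\]
Averaging over $h$ and $h'$, and using \eqref{eq:mu} and $\gamma<\gamma_c$, we conclude that
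\[
\frac{\E\mathcal N^2}{\mu^2}\le1+\oo(1)+\sum_{q=1}^KL^{-q\delta(\gamma_c^2-\gamma^2)+\oo(1)}=1+\oo(1).
\]
As $\E\mathcal N=(1+\oo(1))\mu$, Chebyshev's inequality shows that $\mathcal N\ge\mu/2$ with high probability.

\emph{Step 3: from the weight to high points.}
Let $\mathcal H$ be the set of $h\in I$ with $S_j(h)\ge x-\lambda^{2/3}$ for all $j$. We have $W\le1$ on $\mathcal H$, and $W\le\exp(-\half\lambda^{4/3})=\oo(\mu)$ elsewhere. So, with high probability,
\[
\Leb(\mathcal H)\ge H\mu/3\ge2HL^{-\ell\gamma^2}.
\]
It remains to restore the omitted primes. The difference $R(h)=\Re P_1(\sigma_0+\ii\tau+\ii h)-\sum_jS_j(h)$ involves only primes with $\log p$ in $(y_0,y_1]$ or in $(y_{K+1},\log X]$. Their reciprocals sum to at most $3\delta\lambda$. By Lemma~\ref{lem:tail},
\[
\P(|R(0)|>\e\lambda/2)\ll L^{-\e^2/(24\delta)}.
\]
By Lemma~\ref{lem:average} and \eqref{eq:K}, the set of $h\in I$ with $|R(h)|>\e\lambda/2$ has measure at most $HL^{-\ell\gamma^2}$ with high probability. On the event of Lemma~\ref{lem:small}, every other point of $\mathcal H$ satisfies
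\[
\Re P(\sigma_0+\ii\tau+\ii h)\ge Kx-(K+1)\lambda^{2/3}-\e\lambda/2\ge(\ell\gamma-\e)\lambda,
\]
where we used $Kx=(\ell-2\delta)\gamma\lambda$ and \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:moments}]
Since $f_\theta(\beta)>\theta$, formula \eqref{eq:f} allows us to fix $0<\gamma<\gamma_c$ and $\e'>0$ such that
\begin{equation}\label{eq:choice}
\alpha:=\theta+\ell(\beta\gamma-\gamma^2)-2\beta\e'>\max\big(\theta,f_\theta(\beta)-\e\big).
\end{equation}
By Lemmas~\ref{lem:euler} and~\ref{lem:average}, with high probability \eqref{eq:euler} holds at $t=\tau+h$ for all $h\in I$ outside a set of negligible measure. Combine this with Proposition~\ref{prop:high}, applied with $\e'$. With high probability,
\[
1+|D(\sigma_0+\ii\tau+\ii h)|\ge L^{\ell\gamma-2\e'}
\]
on a subset of $I$ of measure at least $\half HL^{-\ell\gamma^2}$. Lemma~\ref{lem:offaxis} now gives, with high probability,
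\[
L^\alpha\ll\int_I\big(1+|D(\sigma_0+\ii\tau+\ii h)|\big)^\beta\rd h\ll L^\theta+\int_{-H}^H|\zeta(\half+\ii\tau+\ii h)|^\beta\rd h.
\]
The lower bound follows from \eqref{eq:choice}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:max}]
As in \citet{AOR}, we use a large moment. Fix $\beta>\beta_c$ with $(2+\theta)/\beta<\e$. By the bound just proved, with high probability,
\[
2H\max_{|h|\le H}|\zeta(\half+\ii\tau+\ii h)|^\beta\ge L^{f_\theta(\beta)-1}=L^{\beta m(\theta)-2}.
\]
Dividing by $2H$ and taking $\beta$th roots gives the result.
\end{proof}

\appendix
\section{Useful estimates}\label{app}

We quote four classical results. The first two are forms of the approximate functional equation \citep[Theorems 4.11 and 4.15]{Titchmarsh}. For $T/2\le t\le3T$,
\begin{equation}\label{eq:D}
\zeta(\half+\ii t)=D(\half+\ii t)+\OO(T^{-1/2}).
\end{equation}
For $x,y\ge1$ with $2\pi xy=t$,
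\begin{equation}\label{eq:AFE}
\zeta(\half+\ii t)=\sum_{n\le x}n^{-1/2-\ii t}+\chi(\half+\ii t)\sum_{n\le y}n^{-1/2+\ii t}+\OO(x^{-1/2}+y^{-1/2}).
\end{equation}
Here $\chi$ is the factor in $\zeta(s)=\chi(s)\zeta(1-s)$, and it has modulus $1$ on the critical line.

The third is the mean value theorem of \citet{MV74}. For any complex numbers $a_n$,
\begin{equation}\label{eq:MV}
\E\Big|\sum_{n\le T}a_nn^{-\ii\tau}\Big|^2\ll\sum_{n\le T}|a_n|^2,
\end{equation}
with an absolute constant. In particular, uniformly in $u\in\R$,
\begin{equation}\label{eq:second}
\E|D(\half+\ii\tau+\ii u)|^2\ll L,
\end{equation}
and $\E|\zeta(\half+\ii\tau)|^2\ll L$ by \eqref{eq:D}.

The fourth is the prime number theorem \citep[Theorem 6.9]{MV07}. After partial summation, it says that there are constants $B$ and $c>0$ such that
\begin{equation}\label{eq:PNT}
\sum_{p\le x}\frac1p=\log\log x+B+\OO\big(e^{-c\sqrt{\log x}}\big),\qquad x\ge2.
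\end{equation}
It implies that $\sum_{p\le x}(\log p)^j/p\ll(\log x)^j$ for $j=1,2$.

We also use the bound $|e^z-e_k(z)|\le2^{-k}e^{2|z|}$, which is immediate from the power series. Since $k=\lfloor\lambda^4\rfloor$, it shows that for large $T$
\begin{equation}\label{eq:taylor}
|e_k(z)|\ge\half|e^z|\qquad\text{whenever }|z|\le2\lambda^2.
\end{equation}

The remaining three lemmas are standard, and we include their proofs. The first passes from a mean over $[T,2T]$ to a typical short interval.

\begin{lemma}\label{lem:average}
Let $F\ge0$ be a measurable function on $\R$, which may depend on $T$. With high probability,
$\int_{-2H}^{2H}F(\tau+h)\rd h\le\lambda H\,\E F(\tau)$.
\end{lemma}

\begin{proof}
With high probability $T+2H\le\tau\le2T-2H$. By Fubini's theorem, the integral times the indicator of this event has mean at most $4H\,\E F(\tau)$. Apply Markov's inequality.
\end{proof}

The second is essentially Lemma 3 of \citet{Sound}.

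\begin{lemma}\label{lem:tail}
Let $r\in\{1,2\}$, let $Q=\sum_{p\le X}a_pp^{-\ii r\tau}$, and let $v\ge\sum_{p\le X}|a_p|^2$. Then $\E|Q|^{2j}\ll j!\,v^j$ for integers $0\le j\le k$. If $v,V>0$, then
\[
\P(|Q|>V)\ll\exp\big(-\half\min(k,V^2/v)\big).
\]
The implied constants are absolute.
\end{lemma}

\begin{proof}
The Dirichlet polynomial $Q^j$ has length at most $X^{2k}\le T$. Each of its coefficients is a sum of at most $j!$ products $a_{p_1}\cdots a_{p_j}$. By the Cauchy--Schwarz inequality, the squared moduli of the coefficients sum to at most $j!\,v^j$, and \eqref{eq:MV} gives the moment bound. With $j=\lfloor\min(k,V^2/v)\rfloor$, Markov's inequality bounds the probability by $\OO(j!/j^j)=\OO(e^{-j/2})$.
\end{proof}

The third shows that the primes up to $Y$ do not affect the exponents.

\begin{lemma}\label{lem:small}
Let $\sigma=\sigma(T)\ge\half$. With high probability,
$\max_{|h|\le2H}|P_0(\sigma+\ii\tau+\ii h)|\le\lambda^{2/3}$.
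\end{lemma}

\begin{proof}
If $\theta\ge0$, then $Y=e$ and $P_0(s)=2^{-s}$. If $\theta<0$, then $\log Y=1/H$. The maximum is at most
\[
|P_0(\sigma+\ii\tau)|+\int_{-2H}^{2H}|P_0'(\sigma+\ii\tau+\ii h)|\rd h.
\]
By \eqref{eq:MV} and \eqref{eq:PNT}, this has mean $\ll\sqrt\lambda+H\log Y\ll\sqrt\lambda$. Apply Markov's inequality.
\end{proof}

\end{document}
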